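\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{Ramsey numbers and the chromatic number of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ramsey number $r(H,G)$ is the least $N$ for which no red-blue coloring of the edges of $K_N$
avoids both a red $H$ and a blue $G$. Erd\H{o}s asked whether the complete graph has, asymptotically,
the smallest Ramsey number among all graphs of a given chromatic number. We prove the off-diagonal
form of this statement. If $s$ and $k/s$ tend to infinity, then every graph $G$ with chromatic number
$k$ satisfies $r(K_s,G)\geq (k/s)^{(1-o(1))s}=r(K_s,K_k)^{1-o(1)}$. This doubles the exponent given
by random colorings, and extends the recent asymptotic lower bound of Brada\v{c} from cliques to all
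$k$-chromatic graphs. We also give an application to the problem of minimizing $r(K_s,G)$ over graphs
with $m$ edges.
\end{abstract}

\section{Introduction}
Given graphs $H$ and $G$, the {\em Ramsey number} $r(H,G)$ is the least $N$ such that, however the
edges of $K_N$ are colored red and blue, there is a red copy of $H$ or a blue copy of $G$. We write
$r(G)$ for $r(G,G)$. Several old problems of Erd\H{o}s (see \cite{CG}) ask how large or how small
these numbers can be when we know only one parameter of $G$, and whether complete graphs are extremal.
The two parameters that he considered most often are the number of edges and the chromatic number.

For graphs with $m$ edges the upper bounds are now quite well understood, see \cite{S2,DS}. Much less
is known about lower bounds. Improving on work of Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS},
Sudakov \cite{S1} showed that for fixed $s\geq 3$
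\begin{equation}
\label{size}
m^{1-\frac{2}{s+3}-o(1)}\leq \min_{e(G)=m} r(K_s,G)\leq m^{1-\frac1s}.
\end{equation}
Here the upper bound comes from a disjoint union of cliques and the lower bound from a modified random
coloring. The factor of about two between $\frac{2}{s+3}$ and $\frac1s$ is the same one which for a
long time separated the bounds on $r(K_s,K_k)$. The Erd\H{o}s--Szekeres inequality \cite{ES}
\begin{equation}
\label{ES}
r(K_s,K_k)\leq \binom{k+s-2}{s-1}\leq \big(e(k/s+1)\big)^s
\end{equation}
has exponent about $s$, while probabilistic constructions give only about $s/2$.

For cliques this gap was recently closed. After Mattheus and Verstra\"ete \cite{MaV} had settled the
case $s=4$, Brada\v{c} \cite{B} proved that $r(K_s,K_k)=k^{s-1-o(1)}$ for every fixed $s$, and that
$r(K_s,K_k)=(k/s)^{(1+o(1))s}$ when $s$ and $k/s$ tend to infinity. Unlike the random construction,
his does not automatically apply to other dense graphs $G$. Indeed, his coloring contains very large
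blue complete bipartite graphs. It is natural to ask which property of $G$ forces the larger exponent.

A candidate was suggested by Erd\H{o}s, who conjectured that $r(G)\geq r(K_k)$ whenever $\chi(G)=k$.
Faudree and McKay \cite{FM} found a counterexample for $k=4$. Erd\H{o}s \cite{E} (see also \cite{CG})
then asked whether $r(G)\geq(1-\epsilon)^k r(K_k)$ holds for every $\epsilon>0$ and all large $k$, or
equivalently whether $r(G)\geq r(K_k)^{1-o(1)}$. One difficulty is that a $k$-chromatic graph may be
triangle-free, so that it looks nothing like a clique. Another is that its order is not bounded in
terms of $k$. The standard approach uses only a subgraph of minimum degree at least $k-1$, and for
$r(K_s,G)$ it again gives exponent about $s/2$. Our main result shows that the chromatic number alone
gives the full exponent, up to an additive constant.

\begin{theo}
\label{main}
There is an absolute constant $x_0$ such that for every integer $s\geq 3$, every $x\geq x_0$ and
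every graph $G$ with $\chi(G)\geq xs$,
$$r(K_s,G)\geq \left(\frac{x}{\log^7x}\right)^{s-12}.$$
\end{theo}
Here $s$ is not assumed to be fixed, and may be as large as a constant fraction of $\chi(G)$. Together
with (\ref{ES}), the theorem shows that if $s\to\infty$ and $k/s\to\infty$, at arbitrary rates, then
\begin{equation}
\label{asymptotic}
\min_{\chi(G)=k} r(K_s,G)=(k/s)^{(1+o(1))s}=r(K_s,K_k)^{1-o(1)}.
\end{equation}
Thus the off-diagonal analogue of the question of Erd\H{o}s has a positive answer in this whole range.
We do not settle the diagonal question itself.

Theorem \ref{main} also gives new information about (\ref{size}). It improves the lower bound for all
graphs whose chromatic number is not much smaller than their average degree.

\begin{theo}
\label{edges}
Fix $s\geq 13$ and $0<\gamma\leq 1$, and put $a=\gamma(s-12)$. If $G$ has $m$ edges, average degree
$d$ and chromatic number at least $d^{\gamma}$, then
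$$r(K_s,G)\geq m^{1-\frac{1}{a+1}-o(1)}.$$
\end{theo}
This is stronger than (\ref{size}) when $\gamma>1/2$ and $s$ is large. For $\gamma=1$ the exponent is
$1-\frac{1}{s-11}$, and disjoint unions of cliques show that it cannot exceed $1-\frac1s$. The
unrestricted minimum in (\ref{size}) is not determined here, since our method says nothing about
bipartite graphs.

Both theorems are proved in Section 2, and Section 3 discusses the limits of the method and some
questions that remain. The constants $7$ and $12$ were chosen for convenience. Logarithms are natural.

\section{Proofs}

We use one of the two colorings introduced by Brada\v{c} \cite{B}. Let $q$ be a prime and let
$n=s-1$. For each $i\in[N]=\{1,\ldots,N\}$ choose, independently and uniformly at random, a pair
$(a_i,b_i)$ of vectors in $\mathbb{F}_q^n$ with $a_i\cdot b_i\neq0$. There are
$(q^n-1)(q^n-q^{n-1})\geq q^{2n}/2$ such pairs when $q$ is large. For $i<j$, color the edge $ij$ red
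if $a_i\cdot b_j=0$ and blue otherwise. This coloring has no red $K_s$. Indeed, if
$i_1<\dots<i_s$ formed a red clique, then the matrix $(a_{i_j}\cdot b_{i_l})_{j,l}$ would be
triangular with nonzero diagonal, although its rank is at most $n<s$.

We also need a standard estimate on incidences. For $B\subseteq\mathbb{F}_q^n\setminus\{0\}$, let
$B^*$ be the set of vectors in $\mathbb{F}_q^n$ which are orthogonal to at most $|B|/(2q)$ members of
$B$. Then
\begin{equation}
\label{mixing}
|B|\,|B^*|\leq 4q^{n+2}.
\end{equation}
To see this, suppose that $B\neq\emptyset$ and count the members of $B$ orthogonal to a uniformly
random vector. The mean of this count is $|B|/q$. Two vectors which are not proportional give
independent events, and each vector is proportional to fewer than $q$ members of $B$. Hence the
variance is at most $|B|$, and (\ref{mixing}) follows from Chebyshev's inequality.

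To count blue cliques in such a coloring, one follows how the set of possible values of $b_j$ shrinks
as the earlier vectors $a_i$ are revealed. This idea goes back to Kleitman and Winston \cite{KW} and to
Alon and R\"odl \cite{AR}, and it is central in \cite{MuV,MaV,B}. All the vertices of a clique share
one decreasing sequence of such sets. In a general graph every vertex has its own set, and the sets of
adjacent vertices need not be comparable. We define these sets using a random sample of the vertices,
and watch their sizes change while the vertices of a blue copy of $G$ are deleted in a suitable order.
The sizes recorded at the moments of deletion will give a proper coloring of $G$ with few colors.

From now on $s\geq13$, the prime $q$ is larger than some absolute constant, and
$$L=\log q,\qquad N=\big\lfloor q^{s-12}e^{-23s}\big\rfloor,\qquad \Delta=4q^2sLe^s .$$
Since $23s\leq 299(s-12)$, we have $1\leq N\leq q^{s-12}$. The main step is the following lemma.

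\begin{lemma}
\label{key}
If a graph $G$ has maximum degree at most $\Delta$ and $r(K_s,G)\leq N$, then $\chi(G)\leq 5sqL^5$.
\end{lemma}

\noindent{\bf Proof.}\, Let $V$ be the vertex set of $G$, and note that $|V|\leq r(K_s,G)\leq N$.
Consider the random coloring above. A {\em placement} of a subset of $V$ is an injection from this
subset to $[N]$. We identify placed vertices with their images. In particular they are linearly
ordered, and a placed vertex $u$ has a pair $(a_u,b_u)$. The word neighbor always refers to $G$. If a
set $R\subseteq V$ and a vertex $w$ are placed, define
\begin{align*}
B_w(R)&=\{b\neq0:\ a_y\cdot b\neq0 \mbox{ for every neighbor } y\in R \mbox{ of } w \mbox{ with } y<w\},\\
A_w(R)&=\{a\neq0:\ a\cdot b_y\neq0 \mbox{ for every neighbor } y\in R \mbox{ of } w \mbox{ with } y>w\}.
\end{align*}
These sets depend on the position of $w$ only through the number of its neighbors in $R$ which
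precede it. So when just $R$ is placed, each of them has at most $\Delta+1$ possible values. An
{\em $R$-box} of a vertex $u$ is any possible value of
$$B_w(R)^*\times B_u(R)\qquad\mbox{or}\qquad A_u(R)\times A_w(R)^*,$$
where $w$ is a neighbor of $u$. A vertex has at most $2\Delta(\Delta+1)^2\leq8\Delta^3$ such boxes,
and they are determined by the placement of $R$ and the pairs $(a_y,b_y)$, $y\in R$.

\vspace{0.2cm}
\noindent{\em Step 1. Choosing the coloring.}\,
Put $M=32\Delta^4Nq^{-2n}$. A {\em witness} consists of disjoint nonempty sets $R,Z\subseteq V$ such
that every vertex of $Z$ has a neighbor in $R$, a placement of $R\cup Z$, and an $R$-box $Q_u$ of
each $u\in Z$, for which $(a_u,b_u)\in Q_u$ for all $u\in Z$ and
\begin{equation}
\label{witness}
3sL|R|+\sum_{u\in Z}\log\big(M|Q_u|\big)\leq0 .
\end{equation}
We show that with positive probability there is no witness.

Let $|R|=t$ and $|Z|=z$. There are at most $N^{2t}$ ways to choose and place $R$. Since $Z$ consists
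of neighbors of $R$, it can be chosen in at most $(t\Delta)^z/z!\leq e^t\Delta^z$ ways, and then
placed in at most $N^z$ ways. Reveal the pairs at the positions of $R$. There are now at most
$(8\Delta^3)^z$ choices for the boxes. The pairs at the positions of $Z$ are still independent and
uniform. Hence, for a choice of boxes satisfying (\ref{witness}), the probability that all these pairs
lie in their boxes is at most
$$\prod_{u\in Z}\frac{2|Q_u|}{q^{2n}}\leq q^{-3st}\left(\frac{2}{Mq^{2n}}\right)^z
=q^{-3st}\big(16\Delta^4N\big)^{-z}.$$
So a witness exists with probability at most
$$\sum_{t,z\geq1}\big(eN^2q^{-3s}\big)^t\,2^{-z}\leq\sum_{t\geq1}\big(eq^{-s}\big)^t<1 .$$

Fix an outcome with no witness. The coloring has no red $K_s$ and $r(K_s,G)\leq N$, so it contains a
blue copy of $G$. Fix the corresponding placement of $V$ for the rest of the proof. Then
$a_u\cdot b_w\neq0$ for every edge $uw$ of $G$ with $u<w$. Consequently
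\begin{equation}
\label{member}
a_w\in A_w(R)\quad\mbox{and}\quad b_w\in B_w(R)\qquad\mbox{for all } w\in V \mbox{ and } R\subseteq V.
\end{equation}

\vspace{0.2cm}
\noindent{\em Step 2. Finding a vertex to delete.}\,
For $S\subseteq V$, let $R$ be a random subset of $S$ which contains each vertex of $S$ independently
with probability $1/L$. For every $w\in V$, whether or not it belongs to $S$, set
$$\alpha_w(S)=\mathbb{E}\big[\log|A_w(R)|\big],\qquad \beta_w(S)=\mathbb{E}\big[\log|B_w(R)|\big].$$
By (\ref{member}), these numbers lie between $0$ and $sL$. They do not decrease when vertices are
removed from $S$. Let $\eta=1/(2qL^2)$. We say that $u\in S$ is {\em tied in $S$} if it has a neighbor
$w\in V$ with $w>u$ such that
\begin{equation}
\label{tied}
\beta_u(S)\leq\beta_w(S)+s\qquad\mbox{and}\qquad \beta_w(S\setminus\{u\})\leq\beta_w(S)+\eta,
\end{equation}
or a neighbor $w\in V$ with $w<u$ for which both inequalities hold with $\alpha$ in place of $\beta$.

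We claim that {\em every nonempty set $S\subseteq V$ contains a vertex which has fewer than $L^2$
neighbors in $S$ or is not tied in $S$.} Suppose that $S$ is a counterexample. For each $u\in S$ fix a
neighbor $w=w(u)$ which shows that $u$ is tied, and then take the random set $R\subseteq S$. Define
\begin{align*}
Q_u&=B_w(R)^*\times B_u(R), & Y_u&=\log|B_u(R)|-\log|B_w(R)| && \mbox{if } w>u,\\
Q_u&=A_u(R)\times A_w(R)^*, & Y_u&=\log|A_u(R)|-\log|A_w(R)| && \mbox{if } w<u.
\end{align*}
Let $Z$ be the set of all $u\in S\setminus R$ which have a neighbor in $R$ and satisfy
$(a_u,b_u)\in Q_u$. We will see that for some choice of $R$ this gives a witness.

First we check that $\mathbb{P}[u\notin Z]\leq3/L$ for each $u\in S$. Assume that $w>u$, the other
case being symmetric. The vertex $u$ lies in $R$ with probability $1/L$, and it has no neighbor in $R$
with probability at most $(1-1/L)^{L^2}\leq1/L$. Let $R'=R\setminus\{u\}$. If
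$a_u\notin B_w(R')^*$, then adding $u$ to $R'$ removes more than a $1/(2q)$ fraction of $B_w(R')$.
Therefore
$$\eta\geq\beta_w(S\setminus\{u\})-\beta_w(S)
=\frac1L\,\mathbb{E}\left[\log\frac{|B_w(R')|}{|B_w(R'\cup\{u\})|}\right]
\geq\frac{1}{2qL}\,\mathbb{P}\big[a_u\notin B_w(R')^*\big],$$
so the last probability is also at most $1/L$. If none of these three events occurs, then $R'=R$, and
$u\in Z$ by (\ref{member}).

Next we estimate the sizes of the boxes. As $q$ is large,
$128\Delta^4=2^{15}q^8L^4s^4e^{4s}\leq q^9e^{8s}$. Hence (\ref{mixing}) and the definition of $N$ give
$$M|Q_u|\leq 4Mq^{n+2}e^{Y_u}=128\Delta^4Nq^{3-s}e^{Y_u}\leq e^{Y_u-15s}.$$
Since $u$ is tied we have $\mathbb{E}[Y_u]\leq s$, and $Y_u\geq-sL$ always holds. Writing $I_u$ for the
indicator of the event $u\in Z$, we obtain
$$\mathbb{E}[I_uY_u]\leq s+sL\cdot\mathbb{P}[u\notin Z]\leq4s .$$
Also $\mathbb{E}[I_u]\geq1/2$ and $\mathbb{E}[|R|]=|S|/L$. Thus the left hand side of (\ref{witness})
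has expectation at most
$$|S|\big(3s+4s-15s/2\big)<0 .$$
Choose $R$ for which it is negative. Then $Z$ is nonempty, hence so is $R$, and we have found a
witness. This contradiction proves the claim.

\vspace{0.2cm}
\noindent{\em Step 3. Coloring $G$.}\,
Starting from $S=V$, delete the vertices one at a time, always choosing a vertex provided by the
claim. Let $S_u$ be the current set just before $u$ is deleted. We divide $V$ into classes. The
vertices $u$ with fewer than $L^2$ neighbors in $S_u$ form one special class. Every other vertex $u$ is
not tied in $S_u$, and we classify it according to the pair
$$\Big(\big\lfloor\alpha_u(S_u)/s\big\rfloor,\ \big\lfloor\beta_u(S_u)/s\big\rfloor\Big).$$
Altogether there are at most $(L+1)^2+1$ classes.

Let $w$ be a vertex outside the special class, and let $u$ be a neighbor of $w$ which lies in the same
class and is deleted after $w$. Suppose that $u<w$. Since $S_u\subseteq S_w$, we have
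$$\beta_u(S_u)\leq\beta_w(S_w)+s\leq\beta_w(S_u)+s .$$
So the first inequality in (\ref{tied}) holds for $S=S_u$. As $u$ is not tied in $S_u$, the second one
fails, which means that the deletion of $u$ increases $\beta_w$ by more than $\eta$. During the whole
process $\beta_w$ is nondecreasing and stays between $0$ and $sL$. Hence there are at most $sL/\eta$
such neighbors $u<w$. The same argument with $\alpha_w$ bounds the number of those with $u>w$.

We conclude that every vertex has at most $2sL/\eta=4sqL^3$ neighbors in its own class which are
deleted after it. This holds in the special class as well. Color each class greedily, in the reverse
order of deletion, using its own set of colors. This shows that
$$\chi(G)\leq\big((L+1)^2+1\big)\big(4sqL^3+1\big)\leq5sqL^5,$$
as required. \hfill$\Box$

\vspace{0.3cm}
\noindent{\bf Proof of Theorem \ref{main}.}\, For $s\leq12$ the asserted bound is at most $1$, so let
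$s\geq13$. By Bertrand's postulate there is a prime $q$ with
$$\frac{x}{40\log^6x}\leq q\leq\frac{x}{20\log^6x},$$
and it is large if $x_0$ is. Define $L$, $N$ and $\Delta$ as before. Then $\chi(G)\geq xs>10sqL^6$ and
$$N+1>q^{s-12}e^{-23s}\geq\big(qe^{-299}\big)^{s-12}\geq\big(x/\log^7x\big)^{s-12}.$$
So it suffices to prove that $r(K_s,G)>N$. Suppose instead that $r(K_s,G)\leq N$. In particular $G$
has at most $N\leq e^{sL}$ vertices.

We first observe that every subgraph of $G$ has average degree less than $D=4q^2sL$. Otherwise, let
$G'$ be a subgraph with $v$ vertices and at least $Dv/2$ edges. Color the edges of $K_N$
independently, making each one red with probability $q^{-2}$. The expected number of red copies of
$K_s$ is at most $N^sq^{-s(s-1)}/s!\leq1/s!$. The expected number of blue copies of $G'$ is at most
$$N^ve^{-Dv/(2q^2)}=\big(Nq^{-2s}\big)^v\leq q^{-s}.$$
Hence some coloring contains neither, contrary to our assumption.

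Since $\Delta=e^sD$, in any nonempty subgraph of $G$ less than an $e^{-s}$ fraction of the vertices
have degree larger than $\Delta$. Let $V_1$ be the set of vertices of degree at most $\Delta$ in $G$,
let $V_2$ be the set of vertices of degree at most $\Delta$ in $G-V_1$, and so on. After
$\lceil L\rceil\leq2L$ steps no vertex remains. Each induced subgraph $G[V_i]$ has maximum degree at
most $\Delta$ and satisfies $r(K_s,G[V_i])\leq N$. By Lemma \ref{key},
$$\chi(G)\leq\sum_i\chi\big(G[V_i]\big)\leq2L\cdot5sqL^5=10sqL^6,$$
a contradiction. \hfill$\Box$

\vspace{0.3cm}
\noindent{\bf Proof of Theorem \ref{edges}.}\, The graph $G$ has $2m/d$ vertices. If
$d\leq m^{1/(a+1)}$, then $r(K_s,G)\geq2m/d\geq m^{a/(a+1)}$. Otherwise
$\chi(G)\geq m^{\gamma/(a+1)}$, and for large $m$ we can apply Theorem \ref{main} with
$x=m^{\gamma/(a+1)}/s$. This gives
$$r(K_s,G)\geq m^{\frac{\gamma(s-12)}{a+1}-o(1)}=m^{\frac{a}{a+1}-o(1)}. $$
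\hfill$\Box$

\section{Concluding remarks}
\begin{itemize}
\item
The proof gives more than a bound on the chromatic number. Let $s\geq 13$ and let $q$ be a large
prime. If $r(K_s,G)\leq q^{s-12}e^{-23s}$, then the vertices of $G$ can be divided into $O(\log^3q)$
sets, each of which induces a graph of degeneracy $O(sq\log^3q)$. The implied constants are absolute.
So a graph with such a small Ramsey number becomes $O(\log^3q)$-partite after the removal of
$O(sq\log^3q)$ edges per vertex.

\item
Some assumption of this kind is necessary for the coloring that we used. Let $h=\lceil n/2\rceil$. Let
$A$ be the set of vectors with first coordinate $1$ whose coordinates $h+1,\ldots,n$ vanish, and let
$B$ be the set of vectors with first coordinate $1$ whose coordinates $2,\ldots,h$ vanish. Then
$a\cdot b=1$ for all $a\in A$ and $b\in B$. Hence all edges between $\{i\leq N/2:a_i\in A\}$ and
$\{j>N/2:b_j\in B\}$ are blue, and both sets have expected size $Nq^{-s/2+O(1)}$. To close the gap in
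(\ref{size}) one has to understand bipartite graphs. The basic open case is $r(K_s,K_{k,k})$, for which
we do not know whether the exponent of $k$ is close to $s/2$ or to $s$ when $s$ is large.

\item
It would be interesting to remove the additive loss in the exponent. Is it true that for each fixed
$s$, every $k$-chromatic graph $G$ satisfies $r(K_s,G)\geq k^{s-1-o(1)}$? One can also ask whether
$K_s$ may be replaced in the lower bound (\ref{asymptotic}) by an arbitrary graph of chromatic number
$s$.
\end{itemize}

\end{document}
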